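\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Damped Lanczos chains: weak dissipation limit of resonances and accumulation of spurious modes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ruelle--Pollicott resonances of a many-body correlation function can be sought by damping the $n$-th site of its Lanczos chain at rate $\gamma n$ and letting $\gamma\to0$. This method assumes that the spectrum has a discrete limit. For smooth Lanczos coefficients we prove the assumption, and show that the eigenvalues converge to the resonances. In general it is false: for coefficients $\alpha n+\alpha_0+O(n^{-\kappa})$, a discrete limit forces the inverse of the spectral function to be entire. For staggered coefficients we find the limit in the whole plane. The eigenvalues fill a vertical line, and all resonances behind this line are lost. In an explicit family, the limit of the spectral gap is smaller than the true decay rate by an arbitrarily large factor. The proofs combine exponentially accurate solutions of the recurrence with potential theory.
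\end{abstract}

\section{Introduction}

Correlation functions of an infinite quantum system often decay exponentially, although the evolution is unitary. The decay rates are poles of an analytically continued Green function, called Ruelle--Pollicott resonances \cite{Prosen}. Mori conjectured that a weak dissipation makes them visible: the spectral gap of the dissipative generator (suitably projected if energy is conserved) should tend to the decay rate of the isolated system \cite{Mori}.

The Lanczos algorithm puts this question in one-dimensional form. It maps the evolution of an observable to hopping on a half-line, with amplitudes $b_n$. In chaotic systems one expects $b_n\sim\alpha n$, or $\alpha n/\log n$ in one space dimension \cite{Parker}, and dissipation is modeled by a damping proportional to $n$ \cite{Liu,Bhatt}. Teretenkov, Uskov and Lychkovskiy \cite{TUL} built their pseudomode expansion on this chain. They assume that, as the damping strength $\gamma$ tends to $0$, the eigenvalues and their amplitudes converge, the limits have negative real parts, and the spectrum remains discrete. They check this on a solvable chain, and numerically for two spin models. We know of no proof or disproof beyond solvable cases.

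Our aim is to decide whether the limiting spectrum is discrete, and whether it consists of the resonances. With $\rho$ the spectral function of the undamped chain, the answer has three parts.

\smallskip\noindent
i) \emph{Smooth coefficients} (Theorem~\ref{th:stable}). If $b_n$ is close to a function analytic in a sector, such as $\alpha n$, $\alpha n/\log n$ or $\alpha\sqrt n$, then the eigenvalues converge to the resonances, with multiplicities and amplitudes. This holds in a half-plane determined by the size of the error.

\noindent
ii) \emph{General linear growth} (Theorem~\ref{th:rigid}). Let $b_n=\alpha n+\alpha_0+O(n^{-\kappa})$ with $\kappa>0$. If the limiting spectrum is discrete, it is exactly the set of resonances. But this can happen only if $1/\rho$ is entire. A single complex zero of $\rho$ rules it out.

\noindent
iii) \emph{Staggered coefficients} (Theorem~\ref{th:wall}). If the first alternating term of $b_n$ is $\beta(-1)^nn^{-\kappa}$, the eigenvalues fill the line $\Re z=-\alpha\kappa$. They converge to the resonances on its right, and disappear on its left. If $\Delta$ is the resonance gap, the spectral gap tends to $\min(\Delta,\alpha\kappa)$ (Theorem~\ref{th:gap}).
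\smallskip

These results settle the question for every linearly growing sequence with an asymptotic expansion in smooth and alternating real powers of $n$ (Corollary~\ref{cor:class}). A simple counterexample is
\begin{equation}\label{eq:example}
\rho(\omega)=2\pi^2\,\frac{\omega^3\cosh\pi\omega}{\sinh^3\pi\omega}.
\end{equation}
Its resonances are $-1,-2,\dots$, yet the gap of the damped chain tends to $1/2$, and no resonance is a limit of eigenvalues.

Convergence of eigenvalues to resonances is known for Anosov flows \cite{DZ} and for Schr\"odinger operators with an absorbing potential \cite{Zworski,Xiong}. For the Hermite chain $b_n=\sqrt n$ of kinetic theory, Barr\'e and M\'etivier \cite{BM} proved it for simple Landau poles by passing to the limit in an explicit scalar dispersion function. We also reduce to a scalar function, but it is not explicit. For the \emph{undamped} chain, Dodelson \cite{Dodelson} continued the Jost function to a strip, and argued perturbatively that zeros of $\rho$ come from alternating terms in $b_n$. That link is his; our subject is the damped spectrum. The line in iii) is an analogue of the Nevai--Totik circle for zeros of orthogonal polynomials \cite{NT,Simon}.

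We decompose solutions into two waves, as is usual for Jacobi matrices with growing coefficients \cite{Yafaev}. Damping acts at $n\sim1/\gamma$, and errors made there are strongly amplified. We therefore need exponentially accurate waves, which we obtain by an iteration of Neishtadt's type \cite{Neishtadt}.

Section~\ref{sec:setting} sets up the problem. Section~\ref{sec:smooth} treats smooth coefficients. Section~\ref{sec:linear} contains ii), iii), the spectral gap and the examples. We end with remarks and open questions. Two technical lemmas are proved in appendices.

\section{Setting: the damped Lanczos chain}\label{sec:setting}

\subsection{The equation}

Let $b_0=0$, $b_n>0$ for $n\ge1$, and $b_n=O(n)$. Let $d_n\ge0$, with $d_n=n+d$ for large $n$. For $\gamma\ge0$, let $A_\gamma$ be the closure in $\ell^2(\mathbb N)$ of the operator defined on finitely supported sequences by
\[
(A_\gamma u)_n=b_nu_{n-1}-b_{n+1}u_{n+1}-\gamma d_nu_n .
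\]
Up to conjugation by $\diag(i^n)$, the generator of \cite{TUL} is the case $d_n=(n-n_{\max})_+$. Put
\[
G_\gamma(z)=\langle e_0,(z-A_\gamma)^{-1}e_0\rangle .
\]
For $\Re z>0$, the function $G=G_0$ is the Laplace transform of the correlation function $C(t)=\langle e_0,e^{tA_0}e_0\rangle$. The \emph{resonances} are the poles of its continuation from this half-plane, and $G$ always denotes that continuation. The spectral measure of $A_0$ is even. When $G$ continues across the imaginary axis, the density $\rho$ of this measure satisfies
\[
2\pi\rho(-iz)=G(z)+G(-z).
\]

The \emph{limit set} $\Sigma$ consists of all limits of convergent sequences $z_j\in\operatorname{spec}A_{\gamma_j}$ with $\gamma_j\to0^+$. We take ``the spectrum remains discrete'' to mean that $\Sigma$ has no accumulation point.

\begin{definition}
Let $\Omega$ be a connected open set containing $\{\Re z\ge0\}$. The resonances are \emph{stable in $\Omega$} if $G$ continues meromorphically to $\Omega$, and the following holds for every closed disc in $\Omega$ with no resonance on its boundary. As $\gamma\to0$, $G_\gamma\to G$ uniformly on the boundary, and the disc eventually contains as many eigenvalues of $A_\gamma$ as resonances, counted with multiplicity.
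\end{definition}

Stability includes convergence of the amplitudes of simple resonances, since these are residues.

\begin{definition}
A \emph{profile} is a function $B$, holomorphic and zero-free in a sector $\{|x|>x_0,\ |\arg x|<\phi_0\}$ and positive on the real axis, such that $B(x)=O(|x|)$ and $xB'(x)/B(x)\to\nu\in(0,1]$ as $x\to\infty$ in the sector. It is \emph{linear} if $B(x)=\alpha x+O(1)$ with $\alpha>0$.
\end{definition}

A profile is eventually increasing on the real axis. For each $\epsilon>0$ it satisfies $B(n)\ge cn^{\nu-\epsilon}$, and $B(n)/B(k)\le C(n/k)^{1+\epsilon}$ for $k\le n$. We write $T_n=\sum_{x_0<k\le n}1/B(k)$.

\subsection{Qualitative analysis}

This paragraph is heuristic and is not used in the proofs. A wave packet travels along the chain at speed $2b_n$. For $b_n\approx\alpha n$ it is absorbed near $n\sim1/\gamma$, and a round trip to this region takes a time $T\approx\alpha^{-1}\log(1/\gamma)$. Smooth coefficients reflect almost nothing, so the absorbing region imitates an infinite chain. An alternating term of size $n^{-\kappa}$ reflects an amplitude of order $\gamma^\kappa$ from that region. The chain then acts as a cavity, whose modes solve $\gamma^\kappa e^{-zT}\approx\text{const}$. They have $\Re z\approx-\alpha\kappa$ and spacing $2\pi/T$.

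\subsection{Continued fraction}

Set $w_n=z+\gamma d_n$. Let $P$ and $Q$ be the solutions of
\begin{equation}\label{eq:rec}
Y_{n+1}=w_nY_n+b_n^2Y_{n-1}\qquad(n\ge1)
\end{equation}
with $(P_0,P_1)=(1,w_0)$ and $(Q_0,Q_1)=(0,1)$. Their Wronskian never vanishes. Let $A_\gamma^{(n)}$ be the chain restricted to the sites $k\ge n$, and put
\[
m_n=b_n^2\langle e_n,(z-A^{(n)}_\gamma)^{-1}e_n\rangle .
\]

\begin{lemma}\label{lem:basic}
(a) Where $\inf_{k\ge n}\Re w_k>0$, $m_n$ is holomorphic and $\Re m_n\ge0$. Moreover
\begin{equation}\label{eq:cf}
m_n=\frac{b_n^2}{w_n+m_{n+1}},\qquad G_\gamma=\frac{Q_n+m_nQ_{n-1}}{P_n+m_nP_{n-1}} .
\end{equation}
(b) For $\gamma>0$, $A_\gamma$ has compact resolvent. Its eigenvalues are the poles of $G_\gamma$, with algebraic multiplicity equal to the order. The same holds for $A^{(n)}_\gamma$ and $m_n$.\\
(c) For $\Re z>0$, $m_n$ and $G_\gamma$ tend to their undamped values as $\gamma\to0$. For $\gamma=0$ and $\Re z<0$, $Q_n/P_n\to-G(-z)$.
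\end{lemma}

\begin{proof}
It suffices to discuss the full chain. For finitely supported $u$,
\begin{equation}\label{eq:energy}
\Re\langle u,(z-A_\gamma)u\rangle=\sum_k\Re w_k\,|u_k|^2 .
\end{equation}
Suppose $\inf\Re w_k>0$. If $v\in\ell^2$ is orthogonal to the range of $z-A_\gamma$, summation by parts gives $\sum_{k<n}\Re w_k|v_k|^2\le b_n|v_{n-1}v_n|$. Since $\sum1/b_n=\infty$, the right side has lower limit $0$, so $v=0$. Thus $z-A_\gamma$ is invertible and its inverse is accretive. The identities \eqref{eq:cf} are Schur complement formulas.

For $\gamma>0$, \eqref{eq:energy} extends to the domain and gives compactness. Each $e_k$ is obtained from $e_0$ by applying a polynomial in $A_\gamma$, and also a polynomial in $A_\gamma^*$. Hence every matrix element of the resolvent has the form $p_1G_\gamma+p_2$ with $p_1,p_2$ polynomials. So the resolvent and $G_\gamma$ have the same poles, with the same orders. Eigenspaces are one-dimensional, and (b) follows.

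Finally, $A_\gamma\to A_0$ on a core, so the resolvents converge strongly for $\Re z>0$. The finite sections of the skew-adjoint operator $A_0$ converge in the same sense for $\Re z\ne0$. Their Green functions are $Q_n/P_n$, and $\langle e_0,(z-A_0)^{-1}e_0\rangle$ is odd in $z$.
\end{proof}

\subsection{Incoming and outgoing waves}

Fix a profile $B$ with $b_n/B(n)\to1$, and put $t_n=w_n/(2B(n))$. The next lemma is proved in Appendix~\ref{app:slow}.

\begin{lemma}\label{lem:slow}
Let $\mathcal K$ be a compact subset of the strip $|\Im t|<1$. For all large $n$ there are functions $\Lambda_n^\pm(z,\gamma)$, holomorphic near the set of $(z,\gamma)\in\mathbb C^2$ where $t_n\in\mathcal K$ and $|\gamma|n\le B(n)$, such that, uniformly on these sets,
\begin{gather}
\Lambda_n^\pm=\pm B(n)\,e^{\pm\arsinh t_n}\,(1+O(1/n)),\label{eq:L1}\\
w_n+B(n)^2/\Lambda_n^\pm-\Lambda_{n+1}^\pm=O(B(n)e^{-cn}),\label{eq:L2}\\
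\log\theta_n=-2\arsinh t_n+O\big(|\gamma|/B(n)+n^{-2}\big),\label{eq:L3}
\end{gather}
where $\theta_n=-\Lambda_n^-/\Lambda_n^+$ and $c>0$.
\end{lemma}

In the strip, $1+t^2$ has positive real part. Integrating $(1+t^2)^{-1/2}$ horizontally from the imaginary axis gives $\Re\arsinh t=\chi(t)\Re t$, where $\chi$ is continuous and positive and $\chi(t)=1+O(|t|)$ near $0$. Therefore
\begin{equation}\label{eq:modtheta}
\log|\theta_n|=-\chi(t_n)\,\frac{\Re w_n}{B(n)}+O\big(|\gamma|/B(n)+n^{-2}\big).
\end{equation}

For small $\gamma>0$ set
\[
N=\lfloor\gamma^{-1-\nu/2}\rfloor .
\]
Then $\gamma N\ge cN^{\nu/3}$, and $\gamma n\le n^{\nu/2}=o(B(n))$ for $n\le N$. Suppose that $\Re z$ is bounded below and that Lemma~\ref{lem:slow} applies for $n_1\le n\le N$. This is the case for $|z|\le R$, with $\mathcal K=\{|t|\le1/2\}$ and $n_1=n_1(R)$ large. For $\gamma=0$ all $n\ge n_1$ are allowed.

Put $\Pi_n=\prod_{k=n_1+1}^n\Lambda_k^+$. To a solution $Y$ of \eqref{eq:rec} we associate $X_n=(f_n,h_n)^T$ by
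\[
Y_n=\Pi_n(f_n+h_n),\qquad Y_{n-1}=\Pi_n\big(f_n/\Lambda_n^++h_n/\Lambda_n^-\big).
\]
Here $f_n$ is the incoming amplitude and $h_n$ the outgoing one. Substitution in \eqref{eq:rec} gives
\begin{equation}\label{eq:system}
X_{n+1}=\diag(1,-\theta_{n+1})(I+V_n)X_n,\qquad
V_n=\begin{pmatrix}\eta_n^+&\eta_n^-\\-\eta_n^+&-\eta_n^-\end{pmatrix},
\end{equation}
where, by \eqref{eq:L2},
\begin{equation}\label{eq:eta}
\eta_n^\pm=\frac{w_n+b_n^2/\Lambda_n^\pm-\Lambda^\pm_{n+1}}{\Lambda^+_{n+1}-\Lambda^-_{n+1}}
=\frac{b_n^2-B(n)^2}{\Lambda_n^\pm(\Lambda^+_{n+1}-\Lambda^-_{n+1})}+O(e^{-cn}).
\end{equation}
Thus $\|V_n\|\le C\varepsilon_n$, with $\varepsilon_n=|b_n/B(n)-1|+e^{-cn}$. We also put $S_n=\prod_{k=n_1+1}^n(-\theta_k)$.

The boundary condition at infinity is carried by
\[
\zeta_n=\frac{1+m_n/\Lambda_n^-}{1+m_n/\Lambda_n^+},\qquad\text{that is}\qquad
m_n=-\Lambda_n^-\,\frac{1-\zeta_n}{1+\theta_n\zeta_n}.
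\]
Since $\gamma N\to\infty$, Lemma~\ref{lem:basic} gives $\Re m_N\ge0$. Also $\Re\Lambda_N^+\ge cB(N)$ by \eqref{eq:L1}. So $\zeta_N$ is holomorphic in $z$ and uniformly bounded. Define row vectors by
\[
\ell_N=(1,\zeta_N),\qquad \ell_n=\ell_{n+1}\diag(1,-\theta_{n+1})(I+V_n).
\]
By \eqref{eq:cf}, $Y_{n+1}+m_{n+1}Y_n=(w_n+m_{n+1})(Y_n+m_nY_{n-1})$. Hence the ratio of the second entry of $\ell_n$ to the first is $\zeta_n$, as an identity of meromorphic functions. The holomorphic functions
\[
F_\gamma=\ell_nX_n^P,\qquad\tilde F_\gamma=\ell_nX_n^Q
\]
do not depend on $n$. Taking $n=N$ shows that they have no common zero and that $G_\gamma=\tilde F_\gamma/F_\gamma$. So \emph{the eigenvalues of $A_\gamma$ are the zeros of $F_\gamma$, with multiplicity}.

\begin{lemma}\label{lem:out}
Put $\mathcal E_j=\sum_{k=j}^{N-1}\varepsilon_k\max(1,|S_k/S_j|)$. Suppose that for $n\le j\le N$ we have $|S_N/S_j|\le C_0$ and $\mathcal E_j\le c_0$, where $c_0$ is a small constant depending only on $B$, $\mathcal K$ and $\sup_k b_k/B(k)$. Then
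\[
\ell_n=(1,0)+O\big(|S_N/S_n|+\mathcal E_n\big).
\]
\end{lemma}

\begin{proof}
Variation of constants gives
\[
\ell_j=\Big(1,\zeta_N\frac{S_N}{S_j}\Big)+\sum_{k=j}^{N-1}\ell_{k+1}\diag(1,-\theta_{k+1})\,V_k\,\diag\Big(1,\frac{S_k}{S_j}\Big).
\]
So $M=\max_j\|\ell_j\|$ satisfies $M\le C(1+C_0)+Cc_0M$, and is bounded. The same formula at $j=n$ gives the claim.
\end{proof}

\section{Smooth coefficients: stability of resonances}\label{sec:smooth}

\begin{theorem}\label{th:stable}
Let $B$ be a profile and $0<\sigma\le\infty$. Assume that
\[
\sum_n\Big|\frac{b_n}{B(n)}-1\Big|\,e^{sT_n}<\infty\qquad\text{for all }s<\sigma .
\]
Then the resonances are stable in $\{\Re z>-\sigma\}$. On the imaginary axis, $G$ is finite and $\Re G>0$.
\end{theorem}

\begin{proof}
Fix $0<s<s'$ and $R$, and let $U=\{|z|<R,\ \Re z>-s\}$. Since $t_k\to0$ as $k\to\infty$, uniformly for $k\le N$, \eqref{eq:modtheta} gives on $U$
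\[
\log|\theta_k|\le\frac{s'-\gamma k/2}{B(k)}+\frac C{k^2}\qquad(n_1\le k\le N),
\]
provided $n_1$ is large. Hence $|S_k/S_j|\le Ce^{s'T_k}$ for $j\le k$. For $k\ge N/2$ the first term on the right is negative. For $j\le N/2$ we get
\[
\log|S_N/S_j|\le C+s'T_N-c\gamma N^2/B(N).
\]
Now $T_N\le CN^{1+\nu/4}/B(N)$, whereas $\gamma N^2\ge cN^{1+\nu/3}$ and $B(N)=O(N)$. Therefore
\begin{equation}\label{eq:terminal}
|S_N/S_j|\le C\ \ (j\le N),\qquad |S_N/S_j|\le Ce^{-cN^{\nu/3}}\ \ (j\le N/2).
\end{equation}
So far $s$ was arbitrary.

Now take $s'<\sigma$. Since $T_n=o(n)$, the series $\sum\varepsilon_ke^{s'T_k}$ converges. By Lemma~\ref{lem:out}, $\zeta_n$ is as small as we wish on $U$ if $n$ is fixed large enough and $\gamma$ is small. We can thus fix $n$ such that
\[
|m_n/B(n)-1|\le1/2\qquad\text{on $U$, for all small $\gamma$.}
\]
These bounded holomorphic functions converge for $\Re z>0$, by Lemma~\ref{lem:basic}(c). By Vitali's theorem they converge locally uniformly on $U$.

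The numerator and denominator of $G_\gamma$ in \eqref{eq:cf} then converge on $U$. Their limits have no common zero, because the Wronskian of $P$ and $Q$ does not vanish. The limit of the denominator is not identically zero, because $G$ is finite for $\Re z>0$. Hurwitz's theorem and Lemma~\ref{lem:basic}(b) give stability.

On the imaginary axis the limit of $m_n$ is finite and has positive real part. The maps $m\mapsto b_k^2/(z+m)$ and $m\mapsto1/(z+m)$ preserve this property, which proves the last claim.
\end{proof}

\noindent\textbf{Remark.} If $b_n=B(n)$ for large $n$, then $\sigma=\infty$. This covers the linear extrapolation used in \cite{TUL}, and extrapolation by $\alpha n/\log n$.

\section{Linear growth: discrete limits and spurious modes}\label{sec:linear}

Throughout this section we assume
\begin{equation}\tag{H}\label{H}
b_n=B(n)+O(n^{-\kappa}),\qquad B(x)=\alpha x+O(1)\text{ a linear profile},\quad\kappa>0 .
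\end{equation}
Then $\varepsilon_n=O(n^{-1-\kappa})$ and $T_n=\alpha^{-1}\log n+O(1)$. So Theorem~\ref{th:stable} applies with $\sigma=\alpha\kappa$, and we keep this value of $\sigma$.

\subsection{Preliminary estimates}

Fix $R$ and work in the disc $|z|<R$, with $n_1$ large and fixed. Here $N=\lfloor\gamma^{-3/2}\rfloor$. By \eqref{eq:L3},
\[
\log\theta_k+\frac z{\alpha k}+\frac\gamma\alpha=O\big(k^{-2}+\gamma/k+\gamma^3\big).
\]
The left side is continuous in $\gamma$ for each $k$, and $\sum_{k\le N}(\gamma/k+\gamma^3)\to0$. Summing, we find a holomorphic zero-free function $a$ such that
\begin{equation}\label{eq:S}
S_n=(-1)^na(z)\,n^{-z/\alpha}e^{-\gamma n/\alpha}\exp\big(O(1/n)+o(1)\big).
\end{equation}
The term $o(1)$ tends to $0$ with $\gamma$, uniformly in $z$ and $n\le N$, and is absent for $\gamma=0$.

Let $H_n=\min(n,1/\gamma)^{(-\Re z)_+/\alpha}$. By \eqref{eq:S}, $\max(1,|S_n/S_j|)\le CH_n/H_j$ for $j\le n$. Variation of constants in \eqref{eq:system} and the discrete Gronwall inequality give
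\begin{equation}\label{eq:gronwall}
\|X_n\|\le C\,\frac{H_n}{H_j}\,\|X_j\|\qquad(n_1\le j\le n\le N).
\end{equation}
In particular,
\begin{equation}\label{eq:apriori}
|F_\gamma(z)|\le C\gamma^{-R/\alpha}.
\end{equation}
For $\lfloor1/\gamma\rfloor\le j\le k$ we have $|S_k/S_j|\le C$. So Lemma~\ref{lem:out} and \eqref{eq:terminal} give, uniformly in $n$,
\begin{equation}\label{eq:ellfar}
\ell_n=(1,0)+O(\gamma^\kappa)\qquad(\lfloor1/\gamma\rfloor\le n\le N/2).
\end{equation}

\begin{prop}\label{prop:right}
Let $0<s<\sigma$. On $\{|z|<R,\ \Re z\ge-s\}$ the limit $F(z)=\lim_nf_n^P(z,0)$ exists, and $F_\gamma=F+O(\gamma^\delta)$ for some $\delta>0$. The function $F$ has no zero with $\Re z>0$.
\end{prop}

\begin{proof}
Here $|S_k/S_j|\le C(k/j)^{s/\alpha}$, so $\mathcal E_j=O(j^{-\kappa})$. Also $\|X_n^P\|\le Cn^{s/\alpha}$. For large $n\le N/2$, Lemma~\ref{lem:out} and \eqref{eq:system} therefore give
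\[
F_\gamma=f_n^P(z,\gamma)+O(n^{s/\alpha-\kappa}),\qquad F=f_n^P(z,0)+O(n^{s/\alpha-\kappa}).
\]
The function $f_n^P$ is holomorphic for complex $|\gamma|\le1/n$. It is $O(n^C)$ there, because $|\theta_k|\le1+C/k$ for $k\le n$. By the Schwarz lemma,
\[
|f^P_n(z,\gamma)-f^P_n(z,0)|\le C\gamma n^{C+1}.
\]
Taking for $n$ a small power of $1/\gamma$ gives the rate.

For a fixed large $n$, $\ell_n$ stays away from $0$ and the matrix $(X_n^P,X_n^Q)$ has an invertible limit. So $F_\gamma$ and $\tilde F_\gamma=G_\gamma F_\gamma$ cannot both tend to $0$. Since $|G_\gamma|\le1/\Re z$ for $\Re z>0$, the last claim follows.
\end{proof}

\begin{prop}\label{prop:left}
There are holomorphic zero-free functions $g$ and $E$ on $\{|z|<R,\ \Re z<0\}$ such that the following holds uniformly on compact subsets.\\
(a) For each fixed $L$, $h_n^P/S_n\to g$ as $n\to\infty$ and $\gamma\to0$ with $\gamma n\le L$. The value $\gamma=0$ is allowed.\\
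(b) As $\gamma\to0$,
\begin{equation}\label{eq:reflect}
G_\gamma(z)=-G(-z)+o(1)+\frac{E(z)+o(1)}{F_\gamma(z)} .
\end{equation}
\end{prop}

\begin{proof}
For any solution put $g_n=h_n/S_n$. If $\gamma n\le L$, then \eqref{eq:S} and \eqref{eq:gronwall} give $\|X_n\|\le C_L|S_n|$ for the solutions $P$ and $Q$. Hence $|g_{n+1}-g_n|\le C_L\varepsilon_n$. Each $g_n$ is continuous in $\gamma$, so the limit in (a) exists. Call it $g$ for $P$ and $\tilde g$ for $Q$.

Take $\gamma=0$. Then $f_n=O(1+\sum_{k<n}\varepsilon_k|S_k|)=o(|S_n|)$. So $P_n/(\Pi_nS_n)\to g$ and $Q_n/(\Pi_nS_n)\to\tilde g$. Lemma~\ref{lem:basic}(c) gives $\tilde g=-G(-z)g$.

To see that $g\ne0$, consider the solution with $X_j=(0,1)^T$ for some large $j$. By \eqref{eq:gronwall} it satisfies $S_j\lim_ng_n=1+O(\sum_{k\ge j}\varepsilon_k)\ne0$. It is a combination of $P$ and $Q$, so $g$ and $\tilde g$ do not both vanish. Hence $g\ne0$.

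Now let $W_n=f_n^Qg_n^P-f_n^Pg_n^Q$. We have $W_{n_1}\ne0$ and $W_{n+1}=(1+\eta_n^+-\eta_n^-)W_n$. So $W_n$ tends to a zero-free function $W$ as $n\to\infty$ and $\gamma\to0$. If $\ell_n^{(1)}$ is the first entry of $\ell_n$, then
\[
\tilde F_\gamma\,g_n^P-F_\gamma\,g_n^Q=\ell_n^{(1)}W_n .
\]
Take $n=\lfloor1/\gamma\rfloor$, divide by $F_\gamma g_n^P$ and use \eqref{eq:ellfar}. This gives (b) with $E=W/g$.
\end{proof}

\subsection{Consequences of a discrete limit}

We use two standard facts.

\emph{Compactness} \cite[Theorem 4.1.9]{Hormander}. Let $u_j$ be subharmonic in a domain and locally uniformly bounded above. Unless $u_j\to-\infty$ locally uniformly, a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $u$. Along it, $\limsup_j\sup_Ku_j\le\sup_Ku$ for every compact $K$.

\emph{Two constants} \cite[\S4.3]{Ransford}. Let $D$ be a closed disc and $K$ a compact set in a bounded domain. There is $\tau\in(0,1)$ such that every holomorphic $\psi$ with $|\psi|\le M$ in the domain satisfies $\sup_K|\psi|\le(\sup_D|\psi|)^\tau M^{1-\tau}$.

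\begin{theorem}\label{th:rigid}
Assume \eqref{H}. Let $\Omega$ be a connected open set containing $\{\Re z\ge0\}$, in which $\Sigma$ has no accumulation point. Then the resonances are stable in $\Omega$, and $G(z)+G(-z)$ has no zero in $\Omega\cap\{\Re z\le0\}$.

In particular, if $\Sigma$ is discrete in $\mathbb C$, then $\Sigma$ is the set of resonances and $1/\rho$ extends to an entire function.
\end{theorem}

\begin{proof}
Let $\Omega'$ be a connected open set, relatively compact in $\Omega$, which contains $D=\{|z-2|\le1\}$. Choose $R$ so that $\overline{\Omega'}\subset\{|z|<R\}$, and put
\begin{equation}\label{eq:u}
u_\gamma=\frac{\log|F_\gamma|}{\log(1/\gamma)} .
\end{equation}
These functions are subharmonic, bounded above by \eqref{eq:apriori}, and tend to $0$ on $D$ by Proposition~\ref{prop:right}.

Let $u$ be a subsequential limit as $\gamma\to0$. A compact subset of $\Omega'\setminus\Sigma$ contains no zero of $F_\gamma$ for small $\gamma$. So $u$ is harmonic on $\Omega'\setminus\Sigma$. This set is connected, since $\Sigma\cap\Omega'$ is finite, and $u$ vanishes inside $D$. Hence $u=0$ on $\Omega'$. It follows that $|F_\gamma|\le\gamma^{-o(1)}$ on compact subsets of $\Omega'$.

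For $\gamma/2\le\gamma'\le\gamma$, the difference $F_\gamma-F_{\gamma'}$ is $O(\gamma^\delta)$ on $D$. Apply the two constants inequality in relatively compact subdomains of $\Omega'$. It shows that the difference is $O(\gamma^{\delta'})$ on each compact subset, for some $\delta'>0$. Summing over dyadic scales, $F_\gamma$ converges locally uniformly on $\Omega'$ to a holomorphic continuation of $F$.

In $\Omega'\cap\{\Re z<0\}$, \eqref{eq:reflect} now shows that $G_\gamma$ converges, away from the zeros of $F$, to $-G(-z)+E/F$. In $\{\Re z>-\sigma\}$ it converges by Theorem~\ref{th:stable}. The two limits agree on the overlap, so $G$ continues to $\Omega'$, with
\begin{equation}\label{eq:EF}
G(z)+G(-z)=E(z)/F(z)\qquad(\Re z<0).
\end{equation}
Since $E$ is zero-free, the resonances there are the zeros of $F$, with the same multiplicities. Hurwitz's theorem gives stability. The right side of \eqref{eq:EF} has no zero, and on the imaginary axis $G(z)+G(-z)=2\Re G(z)>0$.
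\end{proof}

\subsection{Staggered coefficients}

\begin{theorem}\label{th:wall}
Let $B$ be a linear profile, and assume
\[
b_n=B(n)+(-1)^n(\beta+o(1))\,n^{-\kappa},\qquad\beta\ne0,\quad\kappa>0 .
\]
Put $\sigma=\alpha\kappa$. As $\gamma\to0$ the following holds.
\begin{itemize}
\item[i)] The resonances are stable in $\{\Re z>-\sigma\}$. The continued spectral function $G(z)+G(-z)$ has no zero in $|\Re z|<\sigma$, and tends to $0$ as $z\downarrow-\sigma$.
\item[ii)] For every continuous compactly supported $\psi$,
\[
\frac1{\log(1/\gamma)}\sum_{z\in\operatorname{spec}A_\gamma}\psi(z)\longrightarrow\frac1{2\pi\alpha}\int_{\mathbb R}\psi(-\sigma+iy)\,dy ,
\]
with eigenvalues counted with multiplicity. In particular, $\Sigma$ contains the whole line $\Re z=-\sigma$.
\item[iii)] Each compact subset of $\{\Re z<-\sigma\}$ is eventually free of eigenvalues, and $G_\gamma(z)\to-G(-z)$ on it.
\end{itemize}
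\end{theorem}

\begin{proof}
Put $p=-\kappa-z/\alpha$, so that the line is $\Re p=0$. We use the solution $P$ throughout. By \eqref{eq:eta},
\[
\eta_k^-=-(-1)^k(\beta/\alpha+o(1))k^{-1-\kappa}.
\]
The sign $(-1)^k$ cancels the one in \eqref{eq:S}. By Proposition~\ref{prop:left}(a), for $\Re z<0$,
\begin{equation}\label{eq:term}
\eta_k^-h_k=(Z(z)+o(1))\,k^{p-1}e^{-\gamma k/\alpha},\qquad Z=-\beta ag/\alpha\ne0,
\end{equation}
as $k\to\infty$ and $\gamma\to0$ with $\gamma k\le L$. Recall also from \eqref{eq:system} that
\begin{equation}\label{eq:fsum}
f_n=f_{n_1}+\sum_{k=n_1}^{n-1}\big(\eta_k^+f_k+\eta_k^-h_k\big).
\end{equation}

Let $z$ range over a compact set where $\Re p>0$. By \eqref{eq:gronwall} and \eqref{eq:fsum}, $f_k=O(k^{\Re p})$. So the terms $\eta_k^+f_k$ contribute $o(n^{\Re p})$ to \eqref{eq:fsum}. Fix $L\ge1$ and take $n=\lfloor L/\gamma\rfloor$. By \eqref{eq:term} the remaining terms form a Riemann sum, and
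\[
\gamma^pf_n\longrightarrow Z\int_0^Lt^{p-1}e^{-t/\alpha}\,dt .
\]
By \eqref{eq:ellfar}, $F_\gamma=f_n+O(\gamma^\kappa)(|f_n|+|h_n|)$. Proposition~\ref{prop:left}(a) and \eqref{eq:S} give
\[
\limsup_{\gamma\to0}\gamma^{\Re p+\kappa}|h_n|\le CL^{R/\alpha}e^{-L/\alpha},
\]
with $C$ independent of $L$. Letting $L\to\infty$, we obtain
\begin{equation}\label{eq:mellin}
\gamma^pF_\gamma(z)\longrightarrow Z(z)\,\alpha^p\,\Gamma(p)\ne0,
\end{equation}
locally uniformly for $\Re z<-\sigma$. Together with \eqref{eq:reflect}, this proves iii).

By \eqref{eq:mellin} and Proposition~\ref{prop:right}, the functions \eqref{eq:u} tend to $(\Re p)_+$ locally uniformly, away from the line and from the zeros of $F$. By compactness they converge in $L^1_{\rm loc}$. The Laplacian of $\log|F_\gamma|$ is $2\pi$ times the counting measure of the eigenvalues. The Laplacian of $(\Re p)_+$ is $1/\alpha$ times length measure on the line. This proves ii).

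The first two claims of i) follow from Theorems~\ref{th:stable} and~\ref{th:rigid}. For the last one, take $\gamma=0$ and $z\in(-\sigma,-\sigma/2]$. Then $f_k=O(\log k)$ uniformly in $z$. By \eqref{eq:term} and \eqref{eq:fsum},
\[
F(z)=O(1)+\sum_k(Z(z)+o(1))\,k^{p-1}\sim\frac{Z(-\sigma)}{|p|}\qquad(z\downarrow-\sigma).
\]
So the right side of \eqref{eq:EF} tends to $0$.
\end{proof}

\subsection{The spectral gap}

Define the spectral gap and the resonance gap by
\begin{align*}
\Delta_\gamma&=\inf\{-\Re z:\ z\in\operatorname{spec}A_\gamma\},\\
\Delta&=\sup\{s\ge0:\ G\text{ continues holomorphically to }\Re z>-s\}.
\end{align*}
The previous results are local in $z$. To control $\Delta_\gamma$ we must also exclude weakly damped eigenvalues of high frequency. This is done in Appendix~\ref{app:high}.

\begin{lemma}\label{lem:high}
Assume \eqref{H} and let $0<s<\alpha\kappa$. There is $R$ such that, for small $\gamma$, $A_\gamma$ has no eigenvalue with $\Re z\ge-s$ and $|\Im z|\ge R$.
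\end{lemma}

\begin{theorem}\label{th:gap}
Under \eqref{H}, $\min(\Delta_\gamma,\alpha\kappa)\to\min(\Delta,\alpha\kappa)$. Under the hypothesis of Theorem~\ref{th:wall},
\[
\lim_{\gamma\to0}\Delta_\gamma=\min(\Delta,\alpha\kappa).
\]
\end{theorem}

\begin{proof}
Let $0<s<\min(\Delta,\alpha\kappa)$. By Lemma~\ref{lem:high}, the eigenvalues with $\Re z\ge-s$ stay in a fixed compact subset of this half-plane. That set contains no resonance, so by stability it eventually contains no eigenvalue. Hence $\liminf\Delta_\gamma\ge\min(\Delta,\alpha\kappa)$.

If $\Delta<\alpha\kappa$, there are resonances with real parts arbitrarily close to $-\Delta$. They attract eigenvalues, so $\limsup\Delta_\gamma\le\Delta$. In the staggered case, Theorem~\ref{th:wall}~ii) also gives $\limsup\Delta_\gamma\le\alpha\kappa$.
\end{proof}

\begin{cor}\label{cor:class}
Suppose that $b_n$ has an asymptotic expansion
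\[
b_n\sim\alpha n+\alpha_0+\sum_{j\ge1}\big(\alpha_j+(-1)^n\beta_j\big)n^{-\kappa_j},\qquad0<\kappa_1<\kappa_2<\dots\to\infty,
\]
with $\alpha>0$. Then $\Sigma$ is discrete if and only if all $\beta_j$ vanish. In that case the resonances are stable in $\mathbb C$ and $\Delta_\gamma\to\Delta$.

Otherwise, let $j$ be the first index with $\beta_j\ne0$. Then $\Sigma$ is the union of the line $\Re z=-\alpha\kappa_j$ and of the resonances to its right, and $\Delta_\gamma\to\min(\Delta,\alpha\kappa_j)$.
\end{cor}

\begin{proof}
Every truncation of the non-alternating part is a linear profile. Apply Theorems~\ref{th:stable}, \ref{th:wall} and~\ref{th:gap}.
\end{proof}

\subsection{Explicit counterexamples}

\begin{prop}
Let $\lambda_1,\lambda_2,\lambda_3>1/2$, and consider the chain with spectral function
\[
\rho(\omega)\propto\cosh(\pi\omega)\prod_{j=1}^3|\Gamma(\lambda_j+i\omega)|^2 .
\]
Then $b_n\sim n/4$, and $C(t)=O(e^{-st})$ for every $s<\min\lambda_j$. Nevertheless $\Sigma=\{\Re z=-1/2\}$ and $\Delta_\gamma\to1/2$.
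\end{prop}

\begin{proof}
The function $\rho$ is holomorphic for $|\Im\omega|<\min\lambda_j$, and decays exponentially in each smaller strip. A contour shift gives the bound on $C$. Hence $\Delta\ge\min\lambda_j>1/2$.

Since $|\Gamma(i\omega)/\Gamma(2i\omega)|^2=4\cosh\pi\omega$, $\rho$ is the Wilson weight with parameters $(0,\lambda_1,\lambda_2,\lambda_3)$. Put $\lambda=\lambda_1+\lambda_2+\lambda_3$. By \cite[\S9.1]{KLS}, the monic Wilson polynomials in the variable $\omega^2$ have diagonal recurrence coefficients $A_n+C_n$ and off-diagonal products $A_{n-1}C_n$, where
\[
A_n=\frac{(n+\lambda-1)\prod_j(n+\lambda_j)}{(2n+\lambda-1)(2n+\lambda)},\qquad
C_n=\frac{n\prod_j(n+\lambda-\lambda_j-1)}{(2n+\lambda-2)(2n+\lambda-1)},
\]
and $C_0=0$. (The value $0$ of the first parameter is reached by dominated convergence of the moments.) For an even weight the same quantities equal $b_{2n}^2+b_{2n+1}^2$ and $b_{2n-1}^2b_{2n}^2$. So $b_{2n+1}^2=A_n$ and $b_{2n}^2=C_n$.

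Put $k_j=\lambda_j-1/2$, $q_0=k_1+k_2+k_3$, $q_j=2k_j-q_0$ and $y=n+q_0$. The two formulas combine into
\[
16\,b_n^2=\frac{\prod_{j=0}^3\big(y-(-1)^nq_j\big)}{y^2-1/4}.
\]
The first elementary symmetric function of the $q_j$ is $0$, and the third is $8k_1k_2k_3$. So the alternating part of the numerator is $-8(-1)^nk_1k_2k_3\,y$. The remaining part defines a linear profile $B$ with $\alpha=1/4$, and
\[
b_n=B(n)-(-1)^n\big(k_1k_2k_3+o(1)\big)n^{-2}.
\]
Theorems~\ref{th:wall} and~\ref{th:gap} apply with $\kappa=2$ and $\sigma=1/2$.
\end{proof}

\noindent\textbf{Remark.} The choice $\lambda_j=1$ gives \eqref{eq:example}, with
\[
16b_n^2=\frac{n(n+2)^2}{n+1}\quad(n\text{ even}),\qquad16b_n^2=\frac{(n+3)(n+1)^2}{n+2}\quad(n\text{ odd}).
\]
For generic $\lambda_j$ the resonances are the simple poles $-\lambda_j-k$, $k\in\mathbb N$. The failure is therefore unrelated to multiplicities or branch cuts.

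\section{Conclusion and conjectures}

We close with some comments on the scope of the results.

\begin{enumerate}
\item For the expansions of Corollary~\ref{cor:class}, weak damping finds the resonances exactly up to the first zero of the spectral function. The position of the obstruction depends on the exponent of the alternating term and not on its size. A smooth extrapolation of the $b_n$ removes it, but also changes the correlation function.

\item Zeros of the spectral function are reported for the $q=4$ SYK model \cite{Dodelson}. If they are present and \eqref{H} holds there, Theorem~\ref{th:rigid} excludes a discrete limit for the exact chain of that model.

\item Our damping is diagonal in the Lanczos basis. We have not treated lattice Lindbladians with local jump operators, so the conjecture of \cite{Mori} in its original setting is not decided here. We also do not address the convergence of the infinite sum over pseudomodes.

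\item Section~\ref{sec:linear} needs linear growth and a power rate in \eqref{H}. When $b_n\sim\alpha n/\log n$, the round trip time is of order $\log^2(1/\gamma)$. We conjecture that any alternating power of $n$ then makes the eigenvalues accumulate on the imaginary axis.
\end{enumerate}

\appendix

\section{Proof of Lemma~\ref{lem:slow}}\label{app:slow}

Put $w(x)=z+\gamma(x+d)$ and
\[
\Phi_\pm(x,v)=\pm B(x)\exp\Big(\pm\arsinh\frac v{2B(x)}\Big).
\]
These are the two roots of $\Phi=v+B(x)^2/\Phi$. On the disc $|x-n|\le c_1n$ we have $B(x)/B(n)=1+O(c_1)$ and $|w(x)-w_n|\le c_1B(n)$. Fix $c_1$ so small that $v/(2B(x))$ stays in a fixed compact subset of the strip whenever $x$ is in this disc and $|v-w(x)|\le c_1B(n)$. For such $x$ and $v$, $|\Phi_\pm|\asymp B(n)$ and $|\partial_v\Phi_\pm|\le C_1$.

Write $\nabla\varphi(x)=\varphi(x+1)-\varphi(x)$. For each sign, define
\[
\varphi_0(x)=\Phi(x,w(x)),\qquad\varphi_{j+1}(x)=\Phi\big(x,w(x)-\nabla\varphi_j(x)\big).
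\]
Let $L=2C_1+1$, and let $D_j$ be the disc of center $n$ and radius $c_1n/2-jL$. By Cauchy's estimate, $\delta:=\sup_{D_0}|\nabla\varphi_0|=O(B(n)/n)$. Also, for $\psi$ holomorphic on $D_j$,
\[
\sup_{D_{j+1}}|\nabla\psi|\le\frac1{2C_1}\sup_{D_j}|\psi|.
\]
For large $n$ we have $2\delta\le c_1B(n)$. By induction, $\varphi_{j+1}$ is holomorphic on $D_j$, and on this disc
\begin{equation}\label{eq:iter}
|\nabla\varphi_j|\le2\delta,\qquad|\varphi_{j+1}-\varphi_j|\le C_12^{-j}\delta .
\end{equation}

Set $j(n)=\lfloor c_1n/(8L)\rfloor$ and $\Lambda_n=\varphi_{j(n)}(n)$. The iterates are given by formulas that do not depend on the center of the disc, and are holomorphic in $(z,\gamma)$. Estimate \eqref{eq:L1} follows from \eqref{eq:iter}. The equation for $\Phi$ gives
\[
w(x)+\frac{B(x)^2}{\varphi_{j+1}(x)}-\varphi_{j+1}(x+1)=\nabla(\varphi_j-\varphi_{j+1})(x).
\]
Since $j(n+1)-j(n)\in\{0,1\}$, this and \eqref{eq:iter} prove \eqref{eq:L2}.

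Finally, $\varphi_{j(n)-1}-\varphi_0=O(\delta)$ on a disc of radius $c_1n/4$. Hence
\[
\nabla\varphi_{j(n)-1}(n)=\nabla\varphi_0(n)+O(B(n)/n^2).
\]
Taylor's formula then gives
\[
\log\frac{\pm\Lambda_n^\pm}{B(n)}=\pm\arsinh t_n\mp\frac{\nabla\varphi_0^\pm(n)}{2B(n)\sqrt{1+t_n^2}}+O(n^{-2}).
\]
Subtract the two formulas. Since $\varphi_0^++\varphi_0^-=w$, we have $\nabla\varphi_0^++\nabla\varphi_0^-=\gamma$, and \eqref{eq:L3} follows.\qed

\section{Proof of Lemma~\ref{lem:high}}\label{app:high}

Suppose the lemma fails. The spectrum is invariant under complex conjugation. So there is a sequence $\gamma\to0$ with eigenvalues $z$ such that $-s\le\Re z\le0$ and $\omega=\Im z\to+\infty$. All limits below are along this sequence. Let $u$ be the eigenvector. By \eqref{eq:energy}, $\gamma\sum d_k|u_k|^2\le s\|u\|^2$. Hence
\[
\omega\|u\|^2\le2\sum b_k|u_{k-1}u_k|\le C(1+s/\gamma)\|u\|^2,
\]
and $\gamma\omega\le C$.

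Fix $\phi\in(0,1/2]$, and let $n$ be the integer nearest to $\omega/(2\alpha\cos\phi)$. Then $\gamma n\le C$. For small $\phi$, the site $n$ lies just beyond the turning point of the recurrence.

\medskip\noindent\emph{Step 1: the eigenvector is outgoing at $n$.}
For $n\le k\le N$, $t_k$ stays in a compact subset of the strip, depending on $\phi$, and $t_n\to i\cos\phi$. We use \eqref{eq:system} with $n_1=n$. Since $|t_k|\le C(\omega/k+\gamma)$, \eqref{eq:modtheta} gives
\[
\log|\theta_k|\le\frac s{\alpha k}-c\gamma+C\Big(\frac\omega{k^2}+\frac\gamma k\Big).
\]
The last term has bounded sum over $n\le k\le N$. So $|S_k/S_j|\le C(k/j)^{s/\alpha}e^{-c\gamma(k-j)}$. It follows that $|S_N/S_j|\le C$, that $S_N/S_n\to0$, and that $\mathcal E_j=O(j^{-\kappa})$.

Lemma~\ref{lem:out} gives $\zeta_n\to0$. Thus $m_n$ is regular at $z$, and $m_n/b_n\to\sin\phi-i\cos\phi$ by \eqref{eq:L1}. By Lemma~\ref{lem:basic}(b), $z-A_\gamma^{(n)}$ is invertible, so $b_nu_n=m_nu_{n-1}$. In particular $u_{n-1}\ne0$.

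Put $u_k=(-i)^kv_k$ and $v_{-1}=0$, and normalize so that $v_{n-1}=1$. Then $v_n\to e^{i\phi}$, and
\begin{equation}\label{eq:v}
b_kv_{k-1}+b_{k+1}v_{k+1}=(\omega-ir_k)v_k,\qquad r_k=\Re w_k\in[-s,C]\quad(k\le n).
\end{equation}
From now on, constants do not depend on $\phi$. Let $M=\sum_{k<n}|v_k|^2$.

\medskip\noindent\emph{Step 2: flux and energy.}
Multiply \eqref{eq:v} by $\bar v_k$ and sum over $k<n$. The imaginary part gives $b_n\Im v_n\le sM$. So eventually
\begin{equation}\label{eq:flux}
b_n\sin\phi\le2sM,
\end{equation}
and in particular $M\to\infty$. The real part gives
\[
\sum_{k=1}^{n-1}b_k|v_k-v_{k-1}|^2+\sum_{k<n}(\omega-b_k-b_{k+1})|v_k|^2=b_n(\Re v_n-1)\le0 .
\]
Eventually $b_k+b_{k+1}\le(1+\phi^2)\omega$ for $k<n$. Moreover $b_k+b_{k+1}\le0.6\,\omega$ for $k\le n/2$, and $b_k\ge\omega/5$ for $k>n/2$. Using $M\to\infty$ for the term $k=n$, we deduce
\begin{equation}\label{eq:slowv}
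\sum_{k\le n/2}|v_k|^2+\sum_{k=0}^n|v_k-v_{k-1}|^2\le C\phi^2M .
\end{equation}

\medskip\noindent\emph{Step 3: a Tur\'an determinant.}
Let
\[
\mathcal D_k=b_k(|v_k|^2+|v_{k-1}|^2)-\omega\Re(v_k\bar v_{k-1}),
\]
so that $\mathcal D_0=0$. By \eqref{eq:v},
\[
\mathcal D_{k+1}-\mathcal D_k=(b_{k+1}-b_k)\big(|v_k|^2+\Re(v_{k+1}\bar v_{k-1})\big)+r_k\Im\big(v_k(\bar v_{k+1}-\bar v_{k-1})\big).
\]
Under \eqref{H}, $b_{k+1}-b_k\to\alpha$. Summing over $k<n$, and using \eqref{eq:slowv} and the Cauchy--Schwarz inequality, we get
\[
\mathcal D_n=(2\alpha+O(\phi)+o(1))M.
\]
On the other hand, $v_n\to e^{i\phi}$ and $\omega/b_n\to2\cos\phi$, so $\mathcal D_n=b_n(2\sin^2\phi+o(1))$. For small $\phi$ we therefore eventually have $\alpha M\le3b_n\sin^2\phi$. With \eqref{eq:flux} this gives $\alpha\le6s\sin\phi$, which is false for small $\phi$.\qed

\begin{thebibliography}{99}
\bibitem{Prosen} T. Prosen, Ruelle resonances in quantum many-body dynamics, J. Phys. A 35 (2002) L737.
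\bibitem{Mori} T. Mori, Liouvillian-gap analysis of open quantum many-body systems in the weak dissipation limit, Phys. Rev. B 109 (2024) 064311.
\bibitem{Parker} D. E. Parker, X. Cao, A. Avdoshkin, T. Scaffidi and E. Altman, A universal operator growth hypothesis, Phys. Rev. X 9 (2019) 041017.
\bibitem{Liu} C. Liu, H. Tang and H. Zhai, Krylov complexity in open quantum systems, Phys. Rev. Research 5 (2023) 033085.
\bibitem{Bhatt} B. Bhattacharjee, X. Cao, P. Nandy and T. Pathak, Operator growth in open quantum systems: lessons from the dissipative SYK, JHEP 03 (2023) 054.
\bibitem{TUL} A. Teretenkov, F. Uskov and O. Lychkovskiy, Pseudomode expansion of many-body correlation functions, arXiv:2407.12495.
\bibitem{DZ} S. Dyatlov and M. Zworski, Stochastic stability of Pollicott--Ruelle resonances, Nonlinearity 28 (2015) 3511.
\bibitem{Zworski} M. Zworski, Scattering resonances as viscosity limits, arXiv:1505.00721.
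\bibitem{Xiong} H. Xiong, Resonances as viscosity limits for exponentially decaying potentials, arXiv:2005.01257.
\bibitem{BM} J. Barr\'e and D. M\'etivier, Vlasov-Fokker-Planck equation: stochastic stability of resonances and unstable manifold expansion, arXiv:1703.01668.
\bibitem{Dodelson} M. Dodelson, Black holes from chaos, arXiv:2501.06170.
\bibitem{NT} P. Nevai and V. Totik, Orthogonal polynomials and their zeros, Acta Sci. Math. (Szeged) 53 (1989) 99.
\bibitem{Simon} B. Simon, Fine structure of the zeros of orthogonal polynomials, I. A tale of two pictures, arXiv:math/0411391.
\bibitem{Yafaev} D. R. Yafaev, Spectral analysis of Jacobi operators and asymptotic behavior of orthogonal polynomials, arXiv:2202.02087.
\bibitem{Neishtadt} A. I. Neishtadt, The separation of motions in systems with rapidly rotating phase, J. Appl. Math. Mech. 48 (1984) 133.
\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
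\bibitem{Ransford} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.
\bibitem{KLS} R. Koekoek, P. A. Lesky and R. F. Swarttouw, \emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}, Springer, 2010.
\end{thebibliography}

\end{document}
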